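\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Proposition}{\sc Proposition}
\newtheorem{Corollary}{\sc Corollary}
\newtheorem{Definition}{\sc Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{SCALAR KERNELS FOR OPERATOR ALGEBRAS OF HOLOMORPHIC FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplier algebras of Hilbert spaces of scalar holomorphic functions
on a connected complex manifold $\Omega$ are characterized. They are the
unital operator algebras of holomorphic functions whose unit ball is compact
for locally uniform convergence. It is shown that the Hilbert space can
always be chosen so that the algebra is dense in it, and so that the
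Toeplitz corona theorem and Leech's factorization theorem hold with
constant one. In particular, for $H^\infty(\Omega)$ and for the
Schur--Agler algebra, one kernel replaces the families of kernels used
previously. In addition, two problems of Agler, McCarthy and Young on
calcular algebras are solved.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert space methods have been applied to bounded holomorphic functions
since Sarason \cite{Sa} derived the classical interpolation theorems from
the action of $H^\infty(\D)$ on the Hardy space. Arveson \cite{Ar} and
Schubert \cite{Sc} treated the corona equation in the same spirit. Much of
this theory extends to spaces with a complete Pick kernel (cf.\ \cite{AM2}).
For other algebras, the usual course has been to give up the single Hilbert
space and work with a family of them, as in Agler's theory on the polydisk
\cite{Ag}. This leaves two basic questions. Which algebras of holomorphic
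functions are the multiplier algebra of one scalar kernel? And for which of
them can one kernel decide the solvability of the corona equation?

In this paper we answer both questions. The evident necessary conditions
for the first turn out to be sufficient, and every algebra satisfying them
has a kernel of the second kind. We begin by expressing factorization in
the algebra in terms of finite dimensional modules. We then approximate
these by modules of multiplicity one supported in an arbitrary open set, and
assemble a sequence of the latter into one space of holomorphic functions.
The last section contains the applications.

\subsection{\sc Multiplier Algebras}
Let $\Omega$ be a second countable complex manifold. It is assumed to be
connected only where we say so. By a Hilbert space of holomorphic
functions we mean a Hilbert space $\HH\subseteq\mathcal{O}(\Omega)$ on which
each point evaluation is bounded and nonzero. We write $k$ for its kernel
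and $\Mult(\HH)$ for its multiplier algebra. More generally, a function
$\Phi:\Omega\to B(\ell^2)$ is a multiplier if pointwise multiplication
defines an operator $M_\Phi$ on $\HH\otimes\ell^2$. It is then holomorphic,
and $\|\Phi\|_\infty\leq\|M_\Phi\|$. Rows, columns and finite matrices are
included by adding zero entries.

Mittal and Paulsen \cite{MP} characterized the algebras of scalar
multipliers of \emph{vector-valued} kernel Hilbert spaces on an arbitrary
set. Their theorem applies, for example, to the Schur--Agler algebra. We
will see in section 5 that on an arbitrary set the vector values cannot be
avoided.

Agler, McCarthy and Young \cite{AMY} considered a related class of
algebras. Let $\Omega$ be a bounded open set in $\C^d$. Let $\mathcal{C}$ be
a class of commuting $d$-tuples of Hilbert space operators with Taylor
spectrum in $\Omega$ which contains all the scalar tuples in $\Omega$. The
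holomorphic functions for which
$$\|\varphi\|_{\mathcal{C}}=\sup\{\|\varphi(T)\|:T\in\mathcal{C}\}$$
is finite form the \emph{calcular algebra} $H^\infty(\mathcal{C})$. Two
problems are posed in \cite{AMY}. The first is to characterize calcular
algebras intrinsically. This is done there for convex $\Omega$, under
additional hypotheses on polynomial approximation and dilation. The second
is whether the operator tuples and the scalar kernels for which a given set
of test functions is contractive always define the same algebra. This is
proved there for finite sets of test functions. We solve both problems
without restrictions in Theorem \ref{calc}.

\subsection{\sc Toeplitz Corona Theorem}
Following McCullough and Trent \cite{MT}, we say that $\HH$ has the
\emph{Douglas property} if, whenever multipliers
$\Phi,\Psi:\Omega\to B(\ell^2)$ satisfy
\begin{equation}\label{maj}
M_\Psi M_\Psi^*\leq M_\Phi M_\Phi^*,
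\end{equation}
there is a multiplier $\Theta$ with $\Phi\Theta=\Psi$ and
$\|M_\Theta\|\leq1$. For the Hardy space of the disk this is Leech's theorem
\cite{Le}. The case in which $\Phi$ is a row and $\Psi$ is a positive
constant is the Toeplitz corona theorem. The problem of finding spaces for
which that theorem holds is discussed in \cite[Section 6]{D2}.

Spaces with a nonvanishing complete Pick kernel have the Douglas property
\cite{BTV}. McCullough and Trent proved the converse within a class of
kernels that includes the Hardy kernels of the ball and polydisk. Thus these
Hardy spaces fail the property in dimension greater than one. For $H^\infty$
in several variables, Toeplitz corona theorems have been obtained by Agler
and McCarthy \cite{AM1}, Amar \cite{Am}, Trent and Wick \cite{TW}, Douglas
and Sarkar \cite{DS}, and Raghupathi and Wick \cite{RW}. Each of these
assumes positivity for an infinite family of kernels. Theorem \ref{main}
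shows that one kernel, chosen independently of the data, suffices on every
connected complex manifold, with no loss in the constant.

\section{Finite Modules}

We first specify the algebras to be considered. The conditions are a
holomorphic version of those in \cite{MP}, but we do not require that the
algebra separate points.

\begin{Definition}\label{adm}
An admissible algebra is a subalgebra $\A$ of $\mathcal{O}(\Omega)$
containing the constants, together with norms on the spaces $M_n(\A)$, such
that
\begin{enumerate}
\item[\rm(i)] the norms are induced by an injective unital homomorphism of
$\A$ into a unital $C^*$-algebra,
\item[\rm(ii)] $\|\Phi\|_\infty\leq\|\Phi\|$ for $\Phi$ in $M_n(\A)$, and
\item[\rm(iii)] a locally uniform limit of a sequence in the closed unit
ball of $M_n(\A)$ lies in that ball.
\end{enumerate}
\end{Definition}

The basic example is $H^\infty(\Omega)$ with the supremum norms. For a
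finite set $E\subseteq\Omega$, let $I_E$ be the ideal of functions in $\A$
that vanish on $E$. If only a Banach algebra norm is given, the local norms
of \cite{MP} supply the rest.

\begin{Lemma}\label{banach}
Let $\A$ be a Banach algebra contractively contained in $H^\infty(\Omega)$,
with $1\in\A$ and $\|1\|=1$. Suppose that
\begin{enumerate}
\item[\rm(A)] there is an isometric homomorphism of $\A$ into the operators
on a Hilbert space, and
\item[\rm(B)] the closed unit ball of $\A$ is closed in
$\mathcal{O}(\Omega)$.
\end{enumerate}
Then $\A$ has admissible matrix norms which agree with the given norm for
$n=1$.
\end{Lemma}

\begin{proof}
The image of $1$ under the homomorphism in (A) is an orthogonal projection,
so we may assume that the homomorphism is unital. Give $\A$ the induced
matrix norms. For $E$ finite and nonempty, the quotient $\A/I_E$ has a
unital completely isometric representation on a Hilbert space by the
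Blecher--Ruan--Sinclair theorem \cite{BRS}. The direct sum of these
representations induces the norms
$$\|\Phi\|'=\sup_E\|\Phi+M_n(I_E)\|.$$
One-point sets give (ii), and hence also the injectivity in (i).

Clearly $\|f\|'\leq\|f\|$ for $f$ in $\A$. If $\|f\|'<1$, there are functions
$f_j$ in the unit ball of $\A$ that agree with $f$ at the first $j$ points of
a dense sequence. By Montel's theorem a subsequence converges to $f$, so
$\|f\|\leq1$ by (B). Thus $\|f\|'=\|f\|$.

Finally, suppose that $\|\Phi_j\|'\leq1$ and $\Phi_j\to\Phi$ locally
uniformly. The entries of $\Phi$ lie in $\A$ by (B). In each finite
dimensional space $M_n(\A)/M_n(I_E)$ the convergence is in norm. Hence
$\|\Phi\|'\leq1$.
\end{proof}

For the rest of this section and the next, $\A$ is an admissible algebra.
We write $\mathcal{S}(\A)$ for the set of infinite matrices over $\A$ all of
whose finite corners have norm at most one. By (ii), such a matrix is a
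holomorphic function whose values are contractions on $\ell^2$.

\begin{Definition}\label{finite}
Let $L$ be a finite dimensional Hilbert space and $E$ a finite subset of
$\Omega$. Let $P_x$, $x\in E$, be idempotents on $L$ with sum $I$ and with
$P_xP_y=0$ for $x\neq y$. For any operator-valued function $\Phi$ defined on
$E$, set
$$\pi_L(\Phi)=\sum_{x\in E}P_x\otimes\Phi(x).$$
We call $L$ a finite module supported on $E$ if
$\|\pi_L(\Phi)\|\leq\|\Phi\|$ for all $n$ and all $\Phi$ in $M_n(\A)$. It is
multiplicity-free if every $P_x$ has rank one.
\end{Definition}

Note that $\pi_L(\Phi\Theta)=\pi_L(\Phi)\pi_L(\Theta)$, and that evaluation
at a point gives a one-dimensional finite module. We write $\Psi\prec_L\Phi$
for the inequality
$\pi_L(\Psi)\pi_L(\Psi)^*\leq\pi_L(\Phi)\pi_L(\Phi)^*$.

Taken together, the finite modules control factorization in $\A$. The
proof is a duality argument of a familiar kind (cf.\ \cite{Sa}, \cite{RW},
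\cite{HR}). Let $X_r$ be the space of matrices over $\A$ with $r$ columns,
rows indexed by $\mathbb{N}$, and finitely many nonzero entries. It is normed
as a subspace of $\bigcup_nM_n(\A)$.

\begin{Lemma}\label{dual}
Let $E$ be a finite set whose points are separated by $\A$. Let
$\Phi:E\to B(\ell^2,\C^p)$ and $\Psi:E\to B(\C^r,\C^p)$ satisfy
$\Psi\prec_L\Phi$ for every finite module $L$ supported on $E$. Then for
every $\eps>0$ there is $\Theta$ in $X_r$ with $\|\Theta\|<1+\eps$ and
$\Phi\Theta=\Psi$ on $E$.
\end{Lemma}

\begin{proof}
For $x\in E$, choose $e_x\in\A$ equal to $1$ at $x$ and to $0$ on the rest of
$E$. The one-dimensional modules show that the range of $\Psi(x)$ lies in
that of $\Phi(x)$. The latter is finite dimensional, so it is the image of
the finitely supported sequences. Hence some $\Theta_0\in X_r$ satisfies
$\Phi\Theta_0=\Psi$ on $E$. Let
$$Z=\{\Theta\in X_r:\Phi\Theta=0\mbox{ on }E\}.$$
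By the Hahn--Banach theorem, it is enough to prove that
$|\omega(\Theta_0)|\leq1$ for every functional $\omega$ on $X_r$ of norm at
most one which vanishes on $Z$.

Regard $\A$ as a unital subalgebra of a $C^*$-algebra $\mathcal{B}$, and
extend $\omega$ with the same norm to $\mathcal{B}\otimes\mathcal{K}(\ell^2)$.
The extension is a coefficient of a nondegenerate representation, given by
two vectors of norm at most one. Every such representation has the form
$\rho\otimes{\rm id}$ with $\rho$ unital. Therefore
$$\omega([\theta_{ij}])=\sum_{i}\sum_{j\leq r}
\langle\rho(\theta_{ij})\xi_j,\eta_i\rangle,\qquad
\sum\|\xi_j\|^2\leq1,\quad\sum\|\eta_i\|^2\leq1 .$$
Let $\mathcal{M}_1$ and $\mathcal{M}_0$ be the closures of
$\sum_{j\leq r}\rho(\A)\xi_j$ and $\sum_{j\leq r}\rho(I_E)\xi_j$, and put
$L=\mathcal{M}_1\ominus\mathcal{M}_0$. Both subspaces are invariant for
$\rho(\A)$, and $\dim L\leq r|E|$. The compression of $\rho|_{\A}$ to $L$ is a
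unital completely contractive homomorphism that vanishes on $I_E$. Thus $L$
is a finite module supported on $E$, with $P_x$ the image of $e_x$.

Matrices over $I_E$ lie in $Z$, so each $\eta_i$ is orthogonal to
$\mathcal{M}_0$. We may therefore replace the $\xi_j$ and $\eta_i$ by their
projections onto $L$. Then
$$\omega(\Theta)=\langle\pi_L(\Theta)\xi,\eta\rangle,\qquad
\xi\in L\otimes\C^r,\quad \eta\in L\otimes\ell^2,$$
and the vectors $P_x\xi_j$, $j\leq r$, span $P_xL$.

Let $u$ be a finitely supported vector in $\ker\Phi(x)$. The matrix whose
only nonzero column is $e_xu$, in position $j$, lies in $Z$. Hence $\eta$ is
orthogonal to $P_x\xi_j\otimes u$. Such vectors $u$ are dense in
$\ker\Phi(x)$, because this kernel has finite codimension. So $\eta$ is
orthogonal to
$$\sum_{x\in E}P_xL\otimes\ker\Phi(x)=\ker\pi_L(\Phi).$$
Since $\pi_L(\Phi)$ has finite rank, $\eta=\pi_L(\Phi)^*\zeta$ for some
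$\zeta$. It follows that
$$|\omega(\Theta_0)|=|\langle\pi_L(\Psi)\xi,\zeta\rangle|
\leq\|\pi_L(\Psi)^*\zeta\|\leq\|\pi_L(\Phi)^*\zeta\|=\|\eta\|\leq1,$$
as required.
\end{proof}

\begin{Proposition}\label{factor}
Let $D\subseteq\Omega$ be a countable set whose points are separated by $\A$.
Let $\Phi,\Psi:D\to B(\ell^2)$ satisfy $\Psi\prec_L\Phi$ for every finite
module $L$ supported in $D$. Then $\Phi\Theta=\Psi$ on $D$ for some $\Theta$
in $\mathcal{S}(\A)$.
\end{Proposition}

\begin{proof}
Let $E_n$ be finite sets increasing to $D$, and let $R_n:\ell^2\to\C^n$ be
the coordinate projection. The hypothesis gives
$R_n\Psi R_n^*\prec_LR_n\Phi$. By Lemma \ref{dual} there is
$\Theta_n\in X_n$ with $\|\Theta_n\|<1+1/n$ and
$R_n\Phi\Theta_n=R_n\Psi R_n^*$ on $E_n$. Along a subsequence, every entry
of $\Theta_n$ converges locally uniformly. The limit $\Theta$ lies in
$\mathcal{S}(\A)$ by (iii). Since $\|\Theta_n(x)\|\leq2$, the subsequence
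converges at each point in the weak operator topology. Passing to the limit
in each entry of the equation gives $\Phi\Theta=\Psi$ on $D$.
\end{proof}

\begin{Corollary}\label{ball}
If $\varphi$ is continuous on $\Omega$ and $\|\pi_L(\varphi)\|\leq1$ for every
finite module $L$, then $\varphi$ lies in the closed unit ball of $\A$.
\end{Corollary}

\begin{proof}
Call two points equivalent if $\A$ does not separate them. If $x\neq y$ are
equivalent, then any pair of complementary idempotents $P_x,P_y$ on $\C^2$
defines a finite module. Since $\|P_x\|$ can be arbitrarily large,
$\varphi(x)=\varphi(y)$. Now take a countable dense set, and let $D$ contain
one point from each of its equivalence classes. Proposition \ref{factor},
with $\Phi=I$, gives a function in the unit ball of $\A$ that agrees with
$\varphi$ on $D$. The two functions then agree on the dense set, and hence
everywhere.
\end{proof}

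\section{Multiplicity-Free Modules}

Multiplicity-free modules correspond to scalar kernels on finite sets.
Indeed, suppose $\{g_x:x\in F\}$ is a basis of a Hilbert space and
$P_x^*g_y=\delta_{xy}g_y$. Then $\|\sum\varphi(x)P_x\|\leq1$ if and only if
\begin{equation}\label{pick}
\big[(1-\varphi(x)\overline{\varphi(y)})\langle g_y,g_x\rangle\big]_{x,y\in F}
\geq0 .
\end{equation}

There are two obstacles to combining all finite modules into one scalar
kernel. A module may have higher multiplicity, and different modules may be
supported on the same points. The identity theorem allows us to remove
both, at the cost of a small error.

\begin{Definition}
A subset $D$ of $\Omega$ is said to be rich if its points are separated by
$H^\infty(\Omega)$, and the only holomorphic function on $\Omega$ that
vanishes at all but finitely many points of $D$ is zero.
\end{Definition}

Fix a probability measure $\mu$ on $\Omega$ with smooth positive density.
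The next proof uses the graph norm of Douglas and Misra
\cite[Section 4]{DM} to map a module of holomorphic functions onto a given
module. Hartz and Wang \cite{HW} use a similar perturbation to show that
diagonalizable matrices determine the Schur--Agler norm. The selection of
one eigenvector at each point is related to Zhu's spanning cross-sections
\cite{Zh}.

\begin{Proposition}\label{move}
Let $L$ be a nonzero finite module, $D$ a rich set, and $0<\eps<1$. There
are a multiplicity-free module $N$ supported in $D$ and a contraction
$V:L\to N$ such that $\|Vv\|\geq(1-\eps)\|v\|$ for $v\in L$, and
$$\|\pi_N(\Phi)^*(V\otimes I)-(V\otimes I)\pi_L(\Phi)^*\|
\leq\eps\|\Phi\|_\infty$$
for every bounded holomorphic $\Phi:\Omega\to B(\ell^2)$.
\end{Proposition}

\begin{proof}
Let $P_x$, $x\in E$, be the idempotents of $L$. Choose $t>0$ with
$(1+t^2)^{-1/2}\geq1-\eps/2$. Let $\mathcal{G}$ be the space of holomorphic
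functions $f:\Omega\to L$ that are square integrable for $\mu$, and set
$$Tf=\sum_{x\in E}P_xf(x),\qquad
\|f\|_{\mathcal{G}}^2=\|Tf\|^2+t^2\int_\Omega\|f\|^2\,d\mu .$$
Point evaluations are bounded for the $L^2(\mu)$ norm, so the new norm is
equivalent to it. Write $\pi_{\mathcal{G}}(\Phi)$ for multiplication by
$\Phi$ on $\mathcal{G}\otimes\ell^2$. There is a constant $C\geq1$ such that
$\pi_{\mathcal{G}}(\Phi)$ and $\pi_L(\Phi)$ both have norm at most
$C\|\Phi\|_\infty$, for every bounded holomorphic $\Phi$. Moreover,
\begin{equation}\label{int}
(T\otimes I)\pi_{\mathcal{G}}(\Phi)=\pi_L(\Phi)(T\otimes I).
\end{equation}
Estimating the two terms of the norm separately, we obtain
\begin{equation}\label{cc}
\|\pi_{\mathcal{G}}(\Phi)\|\leq\max\{\|\pi_L(\Phi)\|,\|\Phi\|_\infty\}
\leq\|\Phi\|,\qquad\Phi\in M_n(\A).
\end{equation}
The map $T:\mathcal{G}\to L$ is a contraction. The constant functions provide
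a right inverse of norm $(1+t^2)^{1/2}$. Hence
$\|T^*v\|\geq(1-\eps/2)\|v\|$.

For $x\in\Omega$, let $\mathcal{G}_x$ be the range of the adjoint of
evaluation at $x$. Then
\begin{equation}\label{eig}
\pi_{\mathcal{G}}(\Phi)^*(g\otimes u)=g\otimes\Phi(x)^*u,\qquad
g\in\mathcal{G}_x,\ u\in\ell^2 .
\end{equation}
Since $D$ is rich, the spaces $\mathcal{G}_x$ with $x\in D$ have dense span,
even after finitely many points are discarded. Let $v_1,\ldots,v_m$ be an
orthonormal basis of $L$, and put $\delta=\eps/(2C)$. We can choose, one
after another, pairwise disjoint finite sets $F_1,\ldots,F_m\subseteq D$ and
nonzero vectors $g_x\in\mathcal{G}_x$ such that
$$\Big\|T^*v_i-\sum_{x\in F_i}g_x\Big\|<\frac{\delta}{\sqrt m},
\qquad 1\leq i\leq m.$$
Exactly one vector has been chosen at each point of $F=\bigcup F_i$. These
vectors are linearly independent by \eqref{eig}, since $H^\infty(\Omega)$
separates the points of $F$.

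Let $N$ be their span, and define idempotents $P'_x$ on $N$ by
$(P'_x)^*g_y=\delta_{xy}g_y$. By \eqref{eig}, $\pi_N(\Phi)^*$ is the
restriction of $\pi_{\mathcal{G}}(\Phi)^*$ to $N\otimes\ell^2$. So $N$ is a
multiplicity-free module by \eqref{cc}.

Let $V$ be $T^*$ followed by the orthogonal projection onto $N$, and put
$\Delta=V-T^*$. Then $V$ is a contraction and $\|\Delta\|\leq\delta$, which
gives the lower bound for $V$. By \eqref{int}, the operator to be estimated
equals
$$\pi_{\mathcal{G}}(\Phi)^*(\Delta\otimes I)-(\Delta\otimes I)\pi_L(\Phi)^*.$$
Its norm is at most $2C\delta\|\Phi\|_\infty=\eps\|\Phi\|_\infty$.
\end{proof}

It matters that the estimate holds for all bounded holomorphic functions.
We will apply it to multipliers that are not yet known to belong to $\A$.

\section{Construction of Kernel}

Suppose now that $\Omega$ is connected and that the admissible algebra $\A$
contains a nonconstant function $h$. The level sets of $h$ are closed and
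nowhere dense. Hence there is a countable dense set $D$ on which $h$ is
one-to-one. By the identity theorem, $D\cap U$ is rich for every nonempty
open set $U$.

For a finite set $E\subseteq D$ and $m\geq1$, the finite modules on $\C^m$
supported on $E$ form a subset of the separable metric space $(M_m)^E$.
Choose a countable dense subset for each $E$ and $m$. List all the chosen
modules in a sequence $L_1,L_2,\ldots$ in which each occurs infinitely
often. Let $K_n$ be compact sets whose interiors increase to $\Omega$, and
put $\eps_n=2^{-n}$.

We use a gliding hump argument to choose multiplicity-free modules $N_n$,
vectors $\xi_n\in N_n$, linear maps $J_n:N_n\to\A$, and numbers $a_n>0$. For
$f$ in $\mathcal{O}(\Omega)$ we write
$$Q_nf=\pi_{N_n}(f)\xi_n,\qquad
s_n(f)^2=\|Q_nf\|^2+a_n\int_{K_n}|f|^2\,d\mu .$$
Assume the choices have been made for all indices less than $n$. The next
ones are made in the following order.

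\smallskip
\emph{Step 1.} The seminorms $s_1,\ldots,s_{n-1}$ are dominated by a multiple
of the maximum modulus on some nonempty compact set $Y$. By the maximum
principle, the open set
$$U=\{x\in\Omega:|h(x)|>\max_Y|h|\}$$
is not empty. Apply Proposition \ref{move} to $L_n$, $D\cap U$ and $\eps_n$.
We obtain a module $N_n$, with rank one idempotents $P_x$ for $x$ in a finite
set $F\subseteq D\cap U$, and a contraction $V_n:L_n\to N_n$.

\smallskip
\emph{Step 2.} Choose $\xi_n$ with $P_x\xi_n\neq0$ for every $x\in F$. After
multiplying it by a small positive number, we have
\begin{equation}\label{s2}
\|\xi_n\|^2\leq\eps_n,\qquad
\|Q_nJ_jv\|^2\leq\eps_n\|v\|^2\quad(j<n,\ v\in N_j).
\end{equation}

\emph{Step 3.} The vectors $P_x\xi_n$ form a basis of $N_n$. Choose
$e_x\in\A$ equal to $1$ at $x$ and to $0$ on the rest of $F$, and define
$$J_n(P_x\xi_n)=e_x\,\big(h/h(x)\big)^\nu .$$
Then $Q_nJ_n=I$ for every positive integer $\nu$. Since $F\subseteq U$, these
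functions tend to zero uniformly on $Y$ as $\nu\to\infty$. Fix $\nu$ so large
that
\begin{equation}\label{s3}
\sum_{j<n}s_j(J_nv)^2\leq\eps_n\|v\|^2\quad(v\in N_n).
\end{equation}

\emph{Step 4.} Choose $0<a_n\leq\eps_n$ so small that
\begin{equation}\label{s4}
a_n\int_{K_n}|J_jv|^2\,d\mu\leq\eps_n\|v\|^2\quad(j\leq n,\ v\in N_j).
\end{equation}

This completes the induction. Now consider the holomorphic functions for
which
$$\|f\|_{\HH}^2=\sum_{n=1}^\infty s_n(f)^2$$
is finite. Because of the integral terms, a Cauchy sequence for this norm
converges locally uniformly. Each $s_n$ is continuous on
$\mathcal{O}(\Omega)$, so Fatou's lemma shows that these functions form a
Hilbert space. It contains $1$, since $s_n(1)^2\leq2\eps_n$. Multiplication
by a matrix $\Phi$ over $\A$ increases each term of the squared norm by a
factor of at most $\|\Phi\|^2$. In particular, the space contains $\A$.

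We let $\HH$ be the closure of $\A$ in this space. It is a Hilbert space of
holomorphic functions, and
\begin{equation}\label{upper}
\|M_\Phi\|\leq\|\Phi\|\qquad\mbox{for every finite matrix $\Phi$ over }\A .
\end{equation}
Consequently, every element of $\mathcal{S}(\A)$ is a contractive multiplier.

\begin{Lemma}\label{transfer}
If multipliers $\Phi,\Psi:\Omega\to B(\ell^2)$ of $\HH$ satisfy \eqref{maj},
then $\Psi\prec_L\Phi$ for every finite module $L$ supported in $D$.
\end{Lemma}

\begin{proof}
By \eqref{s2}, \eqref{s3}, \eqref{s4} and the identity $Q_nJ_n=I$, we have
$$\|J_nv\|_{\HH}^2\leq\Big(\eps_n+(1+\eps_n)+\sum_{j>n}2\eps_j\Big)\|v\|^2
=(1+4\eps_n)\|v\|^2 .$$
Thus the contraction $Q_n:\HH\to N_n$ has a right inverse of norm at most
$(1+4\eps_n)^{1/2}$. The maps $W_n=Q_n^*V_n:L_n\to\HH$ therefore satisfy
\begin{equation}\label{iso}
\frac{1-\eps_n}{(1+4\eps_n)^{1/2}}\,\|v\|\leq\|W_nv\|\leq\|v\| ,
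\end{equation}
and the same bounds hold for $W_n\otimes I$.

From the definition of $Q_n$, every multiplier $\Phi$ satisfies
$(Q_n\otimes I)M_\Phi=\pi_{N_n}(\Phi)(Q_n\otimes I)$. Multipliers are bounded
and holomorphic, so Proposition \ref{move} gives
\begin{equation}\label{almost}
\|M_\Phi^*(W_n\otimes I)-(W_n\otimes I)\pi_{L_n}(\Phi)^*\|
\leq\eps_n\|\Phi\|_\infty .
\end{equation}

Let $L$ be one of the listed modules, and let $n\to\infty$ through the
indices with $L_n=L$. By \eqref{iso} and \eqref{almost},
$$\|\pi_L(\Phi)^*v\|=\lim\|M_\Phi^*(W_n\otimes I)v\|,
\qquad v\in L\otimes\ell^2 .$$
The same formula holds for $\Psi$, so \eqref{maj} implies $\Psi\prec_L\Phi$.
For fixed support and dimension, this relation is preserved under limits of
the idempotents. It is also preserved under unitary equivalence. Hence it
holds for all finite modules supported in $D$.
\end{proof}

We can now prove the main theorem.

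\begin{Theorem}\label{main}
Let $\A$ be an admissible algebra on a connected complex manifold $\Omega$.
There is a Hilbert space $\HH$ of scalar holomorphic functions on $\Omega$
such that
\begin{enumerate}
\item[\rm(a)] $\A$ is a dense subspace of $\HH$,
\item[\rm(b)] $\Mult(\HH)=\A$, with equality of all matrix norms, and
\item[\rm(c)] $\HH$ has the Douglas property.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $\A$ consists of the constants, take $\HH=\C$. Then (c) is Douglas's
factorization lemma \cite{D1}. Otherwise, take the space just constructed,
for which (a) holds by definition.

Suppose $\Phi$ and $\Psi$ are multipliers satisfying \eqref{maj}. By Lemma
\ref{transfer} and Proposition \ref{factor}, there is
$\Theta\in\mathcal{S}(\A)$ with $\Phi\Theta=\Psi$ on $D$. By continuity the
equation holds on $\Omega$. Since $\Theta$ is a contractive multiplier, this
proves (c).

Taking $\Phi=I$ in the same argument shows that every contractive multiplier
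$\Psi$ belongs to $\mathcal{S}(\A)$. Together with \eqref{upper}, this proves
(b).
\end{proof}

The characterization of multiplier algebras follows at once.

\begin{Theorem}\label{char}
Let $\Omega$ be connected, and let $\A$ be a Banach algebra contractively
contained in $H^\infty(\Omega)$, with $1\in\A$ and $\|1\|=1$. Then $\A$ is
isometrically the multiplier algebra of a Hilbert space of scalar
holomorphic functions on $\Omega$ if and only if it satisfies conditions
{\rm(A)} and {\rm(B)} of Lemma \ref{banach}. In that case the space can be
chosen to contain $\A$ densely and to have the Douglas property.
\end{Theorem}

\begin{proof}
A multiplier algebra satisfies (A) by definition. Its unit ball is described
by the positivity of $(1-\varphi(z)\overline{\varphi(w)})k(z,w)$, which is
preserved under pointwise limits. This gives (B). The converse follows from
Lemma \ref{banach} and Theorem \ref{main}.
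\end{proof}

\section{Consequences of Construction}

We begin with the corona equation.

\begin{Corollary}\label{corona}
Every connected complex manifold $\Omega$ carries a Hilbert space $\HH$ of
holomorphic functions, with kernel $k$ and with
$\Mult(\HH)=H^\infty(\Omega)$, which has the following property. For every
$C>0$ and every finite or infinite sequence of holomorphic functions $f_j$
with $\sum|f_j|^2$ bounded, these statements are equivalent.
\begin{enumerate}
\item[\rm(1)] There are holomorphic functions $g_j$ with $\sum f_jg_j=1$ and
$\sum|g_j|^2\leq C^2$ on $\Omega$.
\item[\rm(2)] Every $u\in\HH$ can be written as $\sum f_ju_j$ with
$\sum\|u_j\|_{\HH}^2\leq C^2\|u\|_{\HH}^2$.
\item[\rm(3)] The kernel
$\big(\sum f_j(z)\overline{f_j(w)}-C^{-2}\big)k(z,w)$ is positive
semidefinite.
\end{enumerate}
\end{Corollary}

\begin{proof}
Apply Theorem \ref{main} to $H^\infty(\Omega)$. The multiplier norm of a row
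or column is then its supremum norm. So (1) implies (2), with $u_j=g_ju$.
Let $\Phi$ be the row $(f_j)$. By \cite{D1}, statement (2) is equivalent to
$M_\Phi M_\Phi^*\geq C^{-2}I$, which is (3). The Douglas property, with
$\Psi=C^{-1}$, then gives (1).
\end{proof}

The same reasoning describes the finitely generated ideals of any algebra
in Theorem \ref{main}. A function $\psi\in\A$ lies in the ideal generated by
$f_1,\ldots,f_n$ if and only if $\psi\HH\subseteq f_1\HH+\cdots+f_n\HH$.

Next, recall that the Schur--Agler algebra consists of the holomorphic
functions on $\D^d$ for which $\sup\|f(T)\|$ is finite, the supremum being
taken over commuting tuples of strict contractions on $\ell^2$. The matrix
norms are defined in the same way. This algebra is admissible, by the
continuity of the functional calculus.

\begin{Corollary}
Each of the algebras $H^\infty(\mathbb{B}^d)$, $H^\infty(\D^d)$ and the
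Schur--Agler algebra of $\D^d$ is, completely isometrically, the multiplier
algebra of a Hilbert space of scalar holomorphic functions which has the
Douglas property and in which the polynomials are dense.
\end{Corollary}

\begin{proof}
Only the density of the polynomials remains to be checked. In each case, the
Fej\'er means of the homogeneous expansion of $f\in\A$ have norm at most
$\|f\|$. They are therefore bounded in $\HH$. Since they converge pointwise
to $f$, they converge weakly in $\HH$. Now use (a).
\end{proof}

The implication of McCullough and Trent, from the Douglas property to the
complete Pick property, does not extend to all holomorphic kernels.

\begin{Corollary}
There is a Hilbert space of holomorphic functions on $\D^2$ which has the
Douglas property but does not have even the two-point Pick property.
\end{Corollary}

\begin{proof}
Take the space for $H^\infty(\D^2)$. The two-point Pick property would force
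$$1-\frac{|k(z,0)|^2}{k(z,z)k(0,0)}=\max\{|z_1|^2,|z_2|^2\},$$
by the Schwarz lemma. The left side is real analytic and the right side is
not (cf.\ \cite[Corollary 3.3]{Ha}).
\end{proof}

We turn to the problems of Agler, McCarthy and Young, where connectedness is
not needed. Let $S$ be a nonempty set of holomorphic maps from a bounded
open set $\Omega\subseteq\C^d$ into $\D$. Fix an infinite dimensional Hilbert
space. Let $\mathcal{C}_S$ be the class of commuting tuples $T$ on it, with
spectrum in $\Omega$, such that $\|\psi(T)\|\leq1$ for $\psi\in S$. Let $K_S$
be the set of positive semidefinite kernels $k$ on $\Omega$ for which
$(1-\psi(z)\overline{\psi(w)})k(z,w)$ is positive semidefinite for all
$\psi\in S$. The algebra $A^\infty(K_S)$ has as its unit ball the functions
$\varphi$ for which $(1-\varphi(z)\overline{\varphi(w)})k(z,w)$ is positive
semidefinite for all $k\in K_S$.

\begin{Theorem}\label{calc}
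Let $\Omega$ be a bounded open subset of $\C^d$.
\begin{enumerate}
\item[\rm(1)] A Banach algebra $\A$ contractively contained in
$H^\infty(\Omega)$, with $1\in\A$ and $\|1\|=1$, is calcular if and only if it
satisfies {\rm(A)} and {\rm(B)}.
\item[\rm(2)] For every $S$, we have
$H^\infty(\mathcal{C}_S)=A^\infty(K_S)$ isometrically.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The necessity of (A) and (B) is proved in \cite[Section 2]{AMY}. It
follows from forming a direct sum and from the continuity of the functional
calculus. Conversely, make $\A$ admissible by Lemma \ref{banach}. Let
$\mathcal{C}$ consist of the tuples $T=(\pi_L(z_1),\ldots,\pi_L(z_d))$, where
$L$ is a nonzero finite module. These tuples are diagonalizable, have
spectrum in $\Omega$, and include the scalars. Since
$\varphi(T)=\pi_L(\varphi)$, Corollary \ref{ball} shows that
$H^\infty(\mathcal{C})$ and $\A$ have the same unit ball.

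(2) Put $\A=H^\infty(\mathcal{C}_S)$, and make it admissible by Lemma
\ref{banach}. Its unit ball contains $S$.

Suppose first that $\varphi$ is in the unit ball of $\A$. Let $k\in K_S$, let
$F$ be finite, and let $\eps>0$. On $F$ we can write
$k(x,y)+\eps\delta_{xy}=\langle g_y,g_x\rangle$ for a basis $\{g_x\}$ of a
Hilbert space. Define $T$ by $T_i^*g_x=\overline{x_i}\,g_x$. By \eqref{pick},
$\|\psi(T)\|\leq1$ for $\psi\in S$. So a direct sum of copies of $T$ is
unitarily equivalent to a member of $\mathcal{C}_S$, and
$\|\varphi(T)\|\leq1$. Using \eqref{pick} again and letting $\eps\to0$, we
see that $\varphi$ is in the unit ball of $A^\infty(K_S)$.

Conversely, let $\varphi$ be in the unit ball of $A^\infty(K_S)$. The Bergman
kernel of $\Omega$ belongs to $K_S$, so $\varphi$ is bounded and holomorphic.
If $N$ is a multiplicity-free module over $\A$, then its kernel
$\langle g_y,g_x\rangle$, extended by zero, belongs to $K_S$ by \eqref{pick}.
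Hence $\|\pi_N(\varphi)\|\leq1$. The set $\Omega$ is rich, so Proposition
\ref{move} gives
$$(1-\eps)\|\pi_L(\varphi)\|\leq1+\eps\|\varphi\|_\infty$$
for every finite module $L$ and every $0<\eps<1$. By Corollary \ref{ball},
$\varphi$ is in the unit ball of $\A$.
\end{proof}

Theorems \ref{char} and \ref{calc} show that, on a bounded domain, the
calcular algebras are exactly the multiplier algebras of scalar holomorphic
kernels. In particular, a single member of $K_S$ then determines
$A^\infty(K_S)$ and its norm.

Theorem \ref{char} has no analogue on an arbitrary set, even if equivalent
norms are allowed. Consider the algebra $\A=\C1+\ell^1$ of functions on
$\mathbb{N}$. Let $u,v,e_1,e_2,\ldots$ be an orthonormal basis. For a
finitely supported sequence $\omega$ with $|\omega_i|\in\{0,1\}$, the formula
$$\rho_\omega(\lambda+a)=\lambda I+\sum_i a_i\,
\langle\,\cdot\,,e_i+|\omega_i|u\rangle\,(e_i+\omega_iv)$$
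defines a unital representation. Give $\A$ the matrix norms of
$\bigoplus_\omega\rho_\omega$. We have $\rho_\omega(\lambda+a)v=\lambda v$ and
$\langle\rho_\omega(\lambda+a)u,v\rangle=\sum a_i\omega_i$, so the norm of
$\lambda+a$ is equivalent to $|\lambda|+\|a\|_1$. If a bounded sequence
$\lambda_j+a^{(j)}$ converges pointwise, then its limit $\lambda+a$ lies in
$\A$ and $\lambda_j\to\lambda$. Its images under each $\rho_\omega$ then
converge in the weak operator topology. Since $\rho_0$ gives the supremum
norms, $\A$ is admissible.

Suppose that $\A$ were the multiplier algebra of a scalar kernel on
$\mathbb{N}$ with positive diagonal. The two norms would be equivalent by
the closed graph theorem. The indicator functions of the points would act as
uniformly bounded operators of rank one. Averaging the squared
Hilbert--Schmidt norm over signs, we would find a signed sum of $n$ of them
with norm $O(\sqrt n)$. This is impossible, because its $\ell^1$ norm is $n$.

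Finally, we point out a limitation of the method. The space $\HH$ is
obtained by induction from all the finite modules, and we have no formula
for its kernel or bound on its growth. Corollary \ref{corona} reduces the
corona problem on $\Omega$ to a division problem in one Hilbert space, with
the same constant. It does not decide whether that problem is solvable when
$\sum|f_j|^2$ is merely bounded below.

\end{document}
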